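\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{ex}{Example}
\newtheorem{obs}{Remark}

\newcommand{\LR}{\mathcal{LR}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\tb}[1]{\begin{smallmatrix}#1\end{smallmatrix}}

\title[Ballot switching by internal insertion]
{A short proof of the internal insertion recursion for switching on ballot tableau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Azenhas proved that the Benkart--Sottile--Stroomer switching of a ballot tableau pair can be computed row by row with Sagan--Stanley internal insertions. We give a short proof of her theorem. The main step is that an internal insertion which starts in row $a$ and ends in the last row becomes, after switching, the addition of one letter $a$ to the last row. The argument uses only the basic properties of Schensted insertion and of switching.
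\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give a short proof of Azenhas' theorem \cite{Az} expressing the switching involution of Benkart, Sottile and Stroomer \cite{BSS}, on ballot tableau pairs, through the internal row insertion of Sagan and Stanley \cite{SS}.

The theorem belongs to the study of Littlewood--Richardson (LR) commuters, the bijections that exhibit the symmetry $c_{\mu,\nu}^\lambda=c_{\nu,\mu}^\lambda$. Pak and Vallejo \cite{PV} conjectured that four of them coincide. Danilov and Koshevoy \cite{DK} identified three, among them the switching map $\rho_1$, with the Henriques--Kamnitzer commuter \cite{HK}. The fourth, $\rho_3$, was introduced by Azenhas \cite{Az99} and is defined by reverse internal insertions. An approach to the equality $\rho_3=\rho_1$ was proposed in \cite{Az08}, and Azenhas, King and Terada \cite{AKT,TKA} showed, without switching, that $\rho_3$ is an involution. The equality was established in \cite{Az} by means of the theorem below.

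\subsection{Internal insertion and the main result}
Let $Y_\mu$ be the tableau of shape $\mu$ whose $i$th row is filled with $i$'s. Let $\LR^{(n)}$ be the set of pairs $X=Y_\mu\cup T$, where $T$ is a ballot tableau of shape $\lambda/\mu$ and $\lambda$ has at most $n$ parts. The first $i$ rows of $X$ form a pair $X^{[i]}\in\LR^{(i)}$.

Three operators act on such pairs; see Definition~\ref{def:op}. The operator $\bar\phi_a$ is the internal insertion from row $a$, while $\bar\omega_i$ and $\bar\chi_i$ add a letter $i$ to row $i$ of the inner and of the outer tableau, respectively. For a word $u=a_r\cdots a_1$ we put $\bar\phi_u=\bar\phi_{a_r}\cdots\bar\phi_{a_1}$, the rightmost factor acting first.

\begin{thm}[Main Theorem; {\cite[Theorem 2]{Az}}]\label{th:main}
Let $n\ge1$ and $X=Y_\mu\cup T\in\LR^{(n)}$. Write the $i$th row of $T$ as $V_i\,i^{\widehat\nu_i}$, where the letters of $V_i$ are smaller than $i$, and let $\nu^{(i)}$ be the content of the first $i$ rows of $T$. Put $X^{[0]}=\emptyset=\rho_1(\emptyset)$. Then, for $i=1,\dots,n$,
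\begin{align}
\rho_1(X^{[i]})
&=\bar\chi_i^{\mu_i}\,\bar\phi_{V_i}\,\bar\omega_i^{\widehat\nu_i}\,\rho_1(X^{[i-1]})\label{eq:main1}\\
&=\bar\chi_i^{\mu_i}\,\bar\omega_i^{\widehat\nu_i}\,\bar\phi_{V_i}\,\rho_1(X^{[i-1]}).\label{eq:main2}
\end{align}
This pair has the form $Y_{\nu^{(i)}}\cup H^{(i)}\in\LR^{(i)}$, with $H^{(i)}$ Knuth equivalent to $Y_{(\mu_1,\dots,\mu_i)}$. In both expressions the bumping routes of $\bar\phi_{V_i}$ are pairwise disjoint and end in row $i$.
\end{thm}

Read backwards, this recursion is the deletion procedure that defines $\rho_3$. This is how $\rho_3=\rho_1$ is deduced in \cite{Az}.

The proof in \cite{Az} is the only complete one known to us. It first shows, by a case analysis, that internal insertions obey the Knuth relations. It then follows the last two rows through a partial switching, and concludes by a double induction.

We need none of these steps. Instead of asking how $\rho_1(X)$ changes when a row is added to $X$, we ask how $X$ changes when an insertion is applied to $\rho_1(X)$. If the insertion runs from row $a$ to the last row, then $X$ just gains a letter $a$ in its last row (Proposition~\ref{prop:key}). Hence, when the last row of $\rho_1(X)$ is removed by reverse bumping, the rows in which the reverse routes stop spell out the last row of $T$.

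Some of the ingredients have antecedents. Lemma~\ref{lem:peel} is a form of Azenhas' deletion procedure \cite{Az99,AKT}. Filling an inner shape with small letters and switching in stages are standard devices, and both appear in \cite{Az}. The closest relative of Proposition~\ref{prop:key} is the commutation relation between path removals and the hive version of $\rho_3$, on which the proof of involutivity in \cite{AKT} rests. It is obtained there by comparing removal paths in two hives. Other links between sliding and insertion are Haiman's theory of mixed insertion \cite{Ha} and the complementation of Roby, Sottile, Stroomer and West \cite{RSSW}. Our proof quotes none of these results, and relies only on the classical facts recalled in Section~\ref{sec:prelim}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} sets up the notation. In Section~\ref{sec:internal} we show that the last row of a pair can be built by internal insertions. In Section~\ref{sec:switch} we determine the effect of one such insertion on the switched pair. The two results are combined in Section~\ref{sec:proof}.

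\section{Preliminary definitions}\label{sec:prelim}

\subsection{Tableaux and words}
Diagrams are drawn in the English convention, partitions are padded with zeros, and $e_i$ is the $i$th unit vector. Tableaux are semistandard, with positive integer entries unless otherwise stated. A \emph{row word} is a weakly increasing word, possibly empty. A skew tableau $H$ is specified by its inner shape and its row words $R_1,\dots,R_n$, listed from the top. We put
\[
w_k(H)=R_nR_{n-1}\cdots R_{k+1},\qquad 0\le k\le n.
\]
Thus $w_0(H)$ is the reading word of $H$, and $w_k(H)$ is the reading word of the part of $H$ below row $k$. The symbol $\equiv$ denotes Knuth equivalence of words, or of the reading words of tableaux. If $S$ has normal shape $\nu$ and $H$ has shape $\lambda/\nu$, then $S\cup H$ is a \emph{pair} of shape $\lambda$, with \emph{inner tableau} $S$ and \emph{outer tableau} $H$.

A tableau of content $\mu$ is \emph{ballot} if every suffix of its reading word has partition content or, equivalently, if it is Knuth equivalent to $Y_\mu$ \cite[\S5.2]{Fu}. Its first $i$ rows then form a ballot tableau with entries at most $i$.

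\subsection{Insertion, sliding and switching}
Let $S\leftarrow x$ denote the Schensted row insertion of a letter $x$ into a tableau $S$ of normal shape. It creates one new box, and it can be reversed starting from any corner. We use the following facts.

\begin{itemize}
\item[(K)] \cite[Chapter 2]{Fu} Each word $w$ is Knuth equivalent to a unique tableau $P(w)$ of normal shape, and $P(wx)=P(w)\leftarrow x$. If the insertion of $x$ into a row word $R$ bumps $y$ and leaves $R'$, then $Rx\equiv yR'$. Jeu de taquin slides preserve the Knuth class.

\item[(B)] (Row Bumping Lemma, \cite[\S1.1]{Fu}.) Insert $x$ and then $x'$ into a tableau of normal shape. If $x\le x'$, the first route is strictly left of the second, and the second new box is in a row weakly above the first. If $x>x'$, the second new box is in a row strictly below the first.

\item[(S)] (\cite{BSS}; see also \cite[\S2.2]{vL}.) The switching $\rho_1(S\cup H)$ is computed as follows. Visit the cells of $S$ from the largest entry to the smallest, taking equal entries from right to left. At each visit, slide what has become of $H$ into the visited cell, and record the entry of $S$ in the cell vacated by the slide. The result is a pair $H'\cup S'$ of the same shape, with $H'\equiv H$ and $S'\equiv S$. The map $\rho_1$ is an involution.
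\end{itemize}

In particular, $\rho_1$ preserves $\LR^{(n)}$. If $H$ is ballot of content $\mu$, then $\rho_1(Y_\nu\cup H)=Y_\mu\cup T$ with $T$ ballot of content $\nu$.

\section{Internal row insertion operators}\label{sec:internal}

\begin{defi}[\cite{SS,Az}]\label{def:op}
Let $H$ have shape $\lambda/\nu$, and suppose that $\nu+e_a$ is a partition. The \emph{internal insertion} $\phi_a$ adds the cell $(a,\nu_a+1)$ to the inner shape. If this cell holds an entry of $H$, the entry is inserted into row $a+1$, and Schensted bumping continues until a letter is placed at the end of a row. Otherwise the cell is added to the outer shape as well. The \emph{bumping route} consists of $(a,\nu_a+1)$ and the cells that receive a letter. We put
\[
\bar\phi_a(Y_\nu\cup H)=Y_{\nu+e_a}\cup\phi_aH .
\]
On a pair $Y_\nu\cup H$ with at most $n$ rows, $\bar\omega_n$ replaces $\nu$ by $\nu+e_n$ and keeps the row words of $H$, so that row $n$ of $H$ moves one step to the right. The operator $\bar\chi_n$ appends a letter $n$ to row $n$ of $H$. These two operators are defined whenever the result is a pair.
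\end{defi}

Suppose that the route of $\phi_a$ on $H$ ends in row $b$. For $a\le k<b$, let $y_k$ be the letter that leaves row $k$. Then $y_a<\dots<y_{b-1}$, and
\begin{equation}\label{eq:words}
w_k(\phi_aH)\equiv
\begin{cases}
w_k(H)\,y_k,& a\le k<b,\\
w_k(H),& 0\le k<a.
\end{cases}
\end{equation}
Indeed, if $a=b$, no row word changes. If $a<b$, the old rows $R_k$ and the new rows $R'_k$ satisfy
\[
R'_b=R_by_{b-1},\qquad y_kR'_k\equiv R_ky_{k-1}\quad(a<k<b),\qquad y_aR'_a=R_a,
\]
and \eqref{eq:words} follows by descending on $k$. The case $k=0$ shows that $\phi_aH$ is ballot if and only if $H$ is.

Internal insertion can also be seen as the final part of an ordinary insertion. Fill the inner shape of $H$ with a tableau $S$ whose entries are $\le0$. Let $x\le0$, and let $a$ be the row of the new box of $S\leftarrow x$. When $x$ is inserted into the tableau $S\cup H$, the bumping stays inside $S$ until a letter takes the cell $(a,\nu_a+1)$, and from there on it is the bumping of $\phi_a$. Therefore
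\begin{equation}\label{eq:fill}
(S\cup H)\leftarrow x=(S\leftarrow x)\cup\phi_aH,
\end{equation}
and the route of $\phi_a$ is the part of the route of $x$ in the rows $\ge a$.

\begin{lem}\label{lem:peel}
Let $Z=Y_\nu\cup H\in\LR^{(n)}$, where all entries of $H$ are smaller than $n$. Then $Z=\bar\phi_uW$ for some $W\in\LR^{(n-1)}$ and some row word $u$, and the routes of $\bar\phi_u$ on $W$ are pairwise disjoint and end in row $n$.
\end{lem}

\begin{proof}
Let $S$ be $Y_\nu$ with $n$ subtracted from every entry, and let $r$ be the length of row $n$ of $Z$. Reverse bumping from the cells of this row, from right to left, gives
\[
S\cup H=(S_0\cup H_0)\leftarrow x_1\leftarrow\cdots\leftarrow x_r .
\]
Here $S_0\cup H_0$ has at most $n-1$ rows, $S_0$ consists of its entries $\le0$, and all $r$ new boxes are in row $n$. By (B), we have $x_1\le\dots\le x_r$, and the routes are pairwise disjoint.

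The insertion of $x_j$ places $n$ strictly increasing letters, of which the first is $x_j$ and the last is at most $n-1$. So $x_j\le0$, and \eqref{eq:fill} gives $H=\phi_{a_r}\cdots\phi_{a_1}H_0$, where $a_j$ is the row of the $j$th new box of $S_0\leftarrow x_1\leftarrow\cdots\leftarrow x_r$. By (B) again, $a_r\le\dots\le a_1$. Since $H_0\equiv H$ is ballot, we can take $u=a_r\cdots a_1$ and $W=Y_{\sh S_0}\cup H_0$, where $\sh$ denotes the shape.
\end{proof}

\section{Switching on ballot tableau pairs and the last row}\label{sec:switch}

Let $Z=Y_\nu\cup H\in\LR^{(n)}$ have shape $\lambda$, and let $\rho_1(Z)=Y_\mu\cup T$. For $0\le k\le n$, let $\kappa^k(Z)$ be the shape occupied by $Y_\mu$ together with the entries $\le k$ of $T$. These shapes determine $\rho_1(Z)$, because $\kappa^0=\mu$ and row $i$ of $T$ contains $\kappa^k_i-\kappa^{k-1}_i$ letters $k$.

\begin{lem}\label{lem:shape}
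For $0\le k\le n$, we have $\kappa^k(Z)=\bigl(\lambda_1,\dots,\lambda_k,\ \sh P(w_k(H))\bigr)$.
\end{lem}

\begin{proof}
Interrupt the procedure (S) after the entries $>k$ of $Y_\nu$, which are its entries below row $k$, have been visited. The cells vacated so far are those of the entries $>k$ of $T$, so the other cells of $\lambda$ form $\kappa^k(Z)$. In a slide the hole moves only down or to the right. Hence the first $k$ rows are untouched, and the part of $H$ below them has been rectified to $P(w_k(H))$.
\end{proof}

By \eqref{eq:words}, an internal insertion adds at most one box to each $P(w_k(H))$. The next lemma will locate this box.

\begin{lem}\label{lem:chain}
Let $w=vR_s\cdots R_1$, where $s\ge0$, the $R_i$ are row words and $v$ is any word. Suppose that $x<x_1<\dots<x_s$, with $x_i$ a letter of $R_i$ for each $i$. Then the new box of $P(w)\leftarrow x$ is in a row $>s$.
\end{lem}

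\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. We may take $x_s$ to be the last letter of $R_s$ and then, for $i=s-1,\dots,1$, take $x_i$ to be the rightmost letter of $R_i$ smaller than $x_{i+1}$, since these choices can only increase the $x_i$.

Write $R_s=R'_sx_s$. For $i<s$, let $R'_i$ be the row word obtained from $R_i$ by replacing the chosen $x_i$ with $x_{i+1}$. Inserting $x_i$ into $R'_i$ bumps $x_{i+1}$ and restores $R_i$, so $x_{i+1}R_i\equiv R'_ix_i$. Hence
\[
w\equiv w'x_1,\qquad\text{where } w'=(vR'_s)\,R'_{s-1}\cdots R'_1 .
\]
As $x_1<x_2<\dots<x_s$ and $x_{i+1}$ is a letter of $R'_i$, the induction hypothesis puts the new box of $P(w')\leftarrow x_1=P(w)$ in a row $>s-1$. Since $x<x_1$, the new box of $P(w)\leftarrow x$ is strictly lower, by (B).
\end{proof}

For $X\in\LR^{(n)}$ and a word $u$, let $X\oplus u$ be the filling obtained by adding the letters of $u$ to row $n$ of the outer tableau of $X$ and sorting that row word. The inner tableau and the other rows are kept.

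\begin{prop}\label{prop:key}
Let $Z,Z'\in\LR^{(n)}$.
\begin{enumerate}
\item[(a)] If $Z'=\bar\omega_nZ$, then $\rho_1(Z')=\rho_1(Z)\oplus n=\bar\chi_n\,\rho_1(Z)$.
\item[(b)] If $Z'=\bar\phi_aZ$ and the route ends in row $n$, then $\rho_1(Z')=\rho_1(Z)\oplus a$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H$ and $H'$ be the outer tableaux of $Z$ and $Z'$, and put $a=n$ in (a). Both assertions amount to
\begin{equation}\label{eq:goal}
\kappa^k(Z')=
\begin{cases}
\kappa^k(Z),&0\le k<a,\\
\kappa^k(Z)+e_n,&a\le k\le n.
\end{cases}
\end{equation}
If $Z$ has shape $\lambda$, then $Z'$ has shape $\lambda+e_n$, which is \eqref{eq:goal} for $k=n$. For $k<a$ we have $w_k(H')\equiv w_k(H)$, by the definition of $\bar\omega_n$ or by \eqref{eq:words}, and \eqref{eq:goal} follows from Lemma~\ref{lem:shape}. This proves (a).

There remains the range $a\le k<n$ in (b). Here $P(w_k(H'))=P(w_k(H))\leftarrow y_k$ by \eqref{eq:words}. The bumped letters satisfy $y_k<y_{k+1}<\dots<y_{n-1}$, and $y_j$ belongs to row $j$ of $H$. Lemma~\ref{lem:chain}, with $s=n-k-1$ and $v$ the $n$th row of $H$, shows that the new box is in a row $\ge n-k$. By Lemma~\ref{lem:shape}, $\kappa^k(Z')$ is therefore $\kappa^k(Z)$ with one box added in a row $\ge n$. Since $\kappa^k(Z')$ has at most $n$ rows, that row is $n$.
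\end{proof}

\begin{ex}\label{ex:key}
Let $n=3$, and mark the cells of the inner tableaux with dots. The route of $\bar\phi_1$ in
\[
Z=\tb{\cdot&\cdot&\cdot&\cdot&1&1\\ \cdot&\cdot&\cdot&2&2\\ \cdot&1}
\quad\longmapsto\quad
Z'=\tb{\cdot&\cdot&\cdot&\cdot&\cdot&1\\ \cdot&\cdot&\cdot&1&2\\ \cdot&1&2}
\]
ends in row $3$. Lemma~\ref{lem:shape} gives
\[
\begin{array}{c|cccc}
k&0&1&2&3\\ \hline
w_k(H)&12211&122&1&\emptyset\\
\kappa^k(Z)&(3,2,0)&(6,3,0)&(6,5,1)&(6,5,2)\\ \hline
w_k(H')&12121&1212&12&\emptyset\\
\kappa^k(Z')&(3,2,0)&(6,3,1)&(6,5,2)&(6,5,3)
\end{array}
\]
and so
\[
\rho_1(Z)=\tb{\cdot&\cdot&\cdot&1&1&1\\ \cdot&\cdot&1&2&2\\ 2&3}\,,
\qquad
\rho_1(Z')=\tb{\cdot&\cdot&\cdot&1&1&1\\ \cdot&\cdot&1&2&2\\ 1&2&3}
=\rho_1(Z)\oplus1 .
\]
\end{ex}

\section{Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The form of $\rho_1(X^{[i]})$ is given by (S). Since $X^{[i]}\in\LR^{(i)}$, it suffices to prove the other assertions for $i=n$.

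Remove the $\mu_n$ cells of row $n$ of $Y_\mu$ one at a time, each time moving row $n$ of $T$ one step to the left. The columns of $T$ remain strict, because row $n-1$ is weakly increasing, and the reading word does not change. So we stay in $\LR^{(n)}$ and reach a pair $X_0$ with $X=\bar\omega_n^{\mu_n}X_0$. By Proposition~\ref{prop:key}(a),
\begin{equation}\label{eq:step1}
\rho_1(X)=\bar\chi_n^{\mu_n}\,\rho_1(X_0).
\end{equation}
The outer tableau of $\rho_1(X_0)$ has content $(\mu_1,\dots,\mu_{n-1})$. By Lemma~\ref{lem:peel},
\begin{equation}\label{eq:step2}
\rho_1(X_0)=\bar\phi_uW
\end{equation}
for some $W\in\LR^{(n-1)}$ and some row word $u$, with pairwise disjoint routes ending in row $n$. Apply the involution $\rho_1$ to \eqref{eq:step2}, and use Proposition~\ref{prop:key}(b) once for each letter of $u$. This gives
\[
X_0=\rho_1(W)\oplus u .
\]
The pair $\rho_1(W)$ has no cell in row $n$. Comparing the first $n-1$ rows of the two sides, and then their last rows, we obtain
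\[
W=\rho_1(X^{[n-1]}),\qquad u=V_n\,n^{\widehat\nu_n}.
\]
As long as the outer tableau has no entry in row $n$, the operator $\bar\phi_n$ acts as $\bar\omega_n$. Hence $\bar\phi_uW=\bar\phi_{V_n}\bar\omega_n^{\widehat\nu_n}W$. Together with \eqref{eq:step1} and \eqref{eq:step2}, this proves \eqref{eq:main1} and the assertion on its routes.

Finally, the letters $a$ of $V_n$ are smaller than $n$. For such $a$, neither the condition for $\phi_a$ to be defined nor its effect on the row words depends on the $n$th part of the inner shape, and this part is all that $\bar\omega_n$ changes. Thus $\bar\phi_{V_n}\bar\omega_n^{\widehat\nu_n}W=\bar\omega_n^{\widehat\nu_n}\bar\phi_{V_n}W$, which gives \eqref{eq:main2}. The routes of $\bar\phi_{V_n}$ in the two expressions differ only by a common horizontal shift of their cells in row $n$, so in \eqref{eq:main2} they are also disjoint and end in row $n$.
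\end{proof}

\begin{obs}
The Knuth relations for internal insertion \cite[Theorem 1(d)]{Az}, observed also in \cite{IMS}, were not used above, but they too follow quickly from \eqref{eq:fill}. They state that $\phi_uH=\phi_{u'}H$ whenever $u\equiv u'$ and both sides are defined.

Let $S_\nu$ be the tableau of shape $\nu$ in which each column of height $h$ reads $-h,\dots,-1$ from the top. If $\nu+e_a$ is a partition, then column $\nu_a+1$ has height $a-1$, and the columns to its left have height at least $a$. The insertion of $-a$ therefore runs straight down column $\nu_a+1$, and $S_\nu\leftarrow(-a)=S_{\nu+e_a}$. Let $H$ have inner shape $\nu$, let $u=a_r\cdots a_1$, and let $\beta$ be the inner shape of $\phi_uH$. By \eqref{eq:fill},
\[
(S_\nu\cup H)\leftarrow(-a_1)\leftarrow\cdots\leftarrow(-a_r)=S_\beta\cup\phi_uH .
\]
Reversing a word and negating its letters interchanges the two elementary Knuth relations. So, by (K), the left side depends on $u$ only through its Knuth class.
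\end{obs}

\end{document}
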